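\documentclass{amsart}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\leg}[2]{\Bigl(\dfrac{#1}{#2}\Bigr)}
\newcommand{\sumz}{\sum_{n=-\infty}^{\infty}}
\newcommand{\sump}{\sum_{n=1}^{\infty}}

\begin{document}

\title[Lambert series for $x^2+5y^2$]
{A short proof of the Lambert series identities for the quadratic form $x^2+5y^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{quadratic forms, Lambert series, theta functions, eta-quotients}
\subjclass[2020]{Primary: 11E25, 11F27; Secondary: 11E16, 33E05}

\begin{abstract}
Berkovich and Yesilyurt gave three Lambert series formulas for
$\sum q^{n^2+5m^2}$, together with two companion eta-quotient evaluations. We
obtain all five identities by substitution in two expansions, each of which is
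checked by comparing poles. The only $q$-series result that we quote is Gauss'
product for $\sum(-1)^nq^{n^2}$. The conjectures of Fermat and Euler on
$x^2+5y^2$ follow in a few lines.
\end{abstract}

\maketitle

\section{Introduction}

Write $(a,b,c)$ for the binary quadratic form $ax^2+bxy+cy^2$, and say that it
represents $n$ if it takes the value $n$ at some pair of integers. Among the
forms $(1,0,c)$, the first one that resisted Fermat's methods was $(1,0,5)$. He
conjectured the following.

\medskip
\textit{The form $(1,0,5)$ represents every product of two primes taken from
the classes $3$ and $7$ modulo $20$.}
\medskip

Euler added two conjectures about a single prime $\ell\neq2,5$.

\medskip
\textit{The form $(1,0,5)$ represents $\ell$ exactly when
$\ell\equiv1,9\pmod{20}$, and it represents $2\ell$ exactly when
$\ell\equiv3,7\pmod{20}$.}
\medskip

These statements were settled by Lagrange and are now part of genus theory;
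see \cite{Cox}. For the simpler forms $(1,0,1)$, $(1,0,2)$ and $(1,0,3)$ there
is also a $q$-series approach, described in Berndt's book \cite{Berndt}.
Berkovich and Yesilyurt \cite[Theorem~3.1]{BY} carried it over to $(1,0,5)$.
Their theorem consists of five identities, restated as
\eqref{m1}--\eqref{m5} below.

The proof of \eqref{m1}--\eqref{m3} in \cite{BY} applies Ramanujan's
$_1\psi_1$ summation four times and a formula for the product of two theta
functions twice. It then reduces the resulting quotients by repeated use of
the triple product identity. The evaluations \eqref{m4} and \eqref{m5} are
quoted from Shen \cite{Shen}, who works with addition formulas for theta
functions and the Fourier series of Jacobi's elliptic functions. Chen and Chen
\cite{CC} obtained \eqref{m4} again in a study based on a four-variable theta
identity from \cite{MS}. There is also an arithmetic route to \eqref{m3},
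which Toh \cite{Toh} developed for fundamental idoneal discriminants. It rests
on the ideal theory of quadratic fields, and it does not supply the two
products.

Our purpose is to prove the whole theorem without any of these tools. The idea
is to start from the product and not from the series. By Gauss' formula, the
generating function of $(1,0,5)$ is a value of $t(z)t(z^2)$, up to a
normalizing factor, where $t$ is a simple infinite product. This function has
so few poles that its Lambert series can be written down at sight. Two values
of $z$ give \eqref{m1} and \eqref{m2}, and their average is \eqref{m3}. A
second expansion of the same kind gives \eqref{m5} at the points $q,q^2$, and
\eqref{m4} at two fifth roots of unity.

In Section 2 we fix the notation and prove the two expansions. In Section 3 we
deduce the theorem and count representations by $(1,0,5)$. A few closing
comments make up Section 4.

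\section{Definitions and Two Expansions}

Let $0<|p|,|q|<1$, and put
\begin{equation*}
E(q):=\prod_{n=1}^{\infty}(1-q^n),\qquad \varphi(q):=\sumz q^{n^2}.
\end{equation*}
We shall need Gauss' formula \cite[Corollary~2.10]{Andrews}
\begin{equation}\label{gauss}
\varphi(-q)=\prod_{n=1}^{\infty}\frac{1-q^n}{1+q^n}.
\end{equation}
As usual, $\bigl(\frac n5\bigr)$ is Legendre's symbol, and
$\bigl(\frac{-4}n\bigr)$ is $1$, $-1$ or $0$ according as $n\equiv1$,
$n\equiv3$ or $n\equiv0,2\pmod4$. Kronecker's symbol
$\bigl(\frac{-20}n\bigr)$ is their product. It equals $(-1)^m$ if $n=10m+j$
with $j\in\{1,3,7,9\}$, and it is $0$ otherwise.

For $z\neq0$ define
\begin{equation*}
[z;p]:=\prod_{n=0}^{\infty}(1-zp^n)(1-p^{n+1}/z),\qquad
[z,w;p]:=[z;p]\,[w;p].
\end{equation*}
The zeros of $[z;p]$ are simple and lie at the integral powers of $p$.
Directly from the product,
\begin{gather}
[p/z;p]=[z;p],\qquad [pz;p]=[1/z;p]=-z^{-1}[z;p],\label{shift}\\
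[z,-z;p]=[z^2;p^2],\qquad \lim_{z\to1}\frac{[z;p]}{1-z}=E^2(p).\label{double}
\end{gather}

Two series will occur, and we suppress their dependence on $p$:
\begin{equation*}
A(w):=\sumz\frac{w^n}{1+p^{2n}}\quad(|p|^2<|w|<1),\qquad
B(z):=\sumz\frac{zp^n}{1+z^2p^{2n}}.
\end{equation*}
The function $B$ is odd and meromorphic for $z\neq0$, and $B(pz)=B(z)$. Its
poles are simple and lie where $z^2=-p^{2k}$, $k\in\mathbb Z$. As $z\to\pm i$,
we have $(1+z^2)B(z)\to\pm i$.

In $A$ we separate the terms with $n>0$ and $n<0$, expand in geometric series
and sum over $n$. This gives
\begin{equation}\label{Apf}
A(w)=\frac12+U(w)+U(p^2/w),\qquad
U(w):=\sum_{m=0}^{\infty}(-1)^m\frac{wp^{2m}}{1-wp^{2m}}.
\end{equation}
Thus $A$ extends meromorphically to $w\neq0$, with simple poles at
$w=p^{2k}$, and $(1-w)A(w)\to1$ as $w\to1$. Since $U(w)+U(p^2w)=w/(1-w)$, we
also have
\begin{equation*}
A(w)+A(p^2w)=1+\frac{w}{1-w}+\frac{1}{w-1}=0.
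\end{equation*}

Both lemmas below use the following form of Liouville's theorem.
\textit{Let $F$ be holomorphic for $z\neq0$, and let $0<|s|<1$. If
$F(sz)=F(z)$, then $F$ is constant; if $F(sz)=-F(z)$, then $F=0$.}
Indeed, the Laurent coefficients of $F$ satisfy $c_ns^n=\pm c_n$.

\begin{lemma}\label{L1}
Let $t(z):=[z;-p]/[-z;-p]$. Then
\begin{equation}\label{first}
\varphi^2(p)\,t(z)\,t(z^2)=2A(p/z^2)-2B(z).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{shift}, $t(-pz)=-t(z)$ and $t(-p/z)=t(z)$. Hence both sides of
\eqref{first} change sign under $z\mapsto-pz$. At a pole $z=-(-p)^k$ of
$t(z)$ the factor $t(z^2)$ vanishes. So on either side the poles are at most
simple and lie where $z^2=-(-p)^k$. By Liouville's theorem it is enough to
show that the principal parts agree, and by the sign change it is enough to do
so where $z^2=-1$ or $z^2=p$.

From \eqref{double} and \eqref{gauss},
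\begin{equation}\label{res}
\lim_{w\to-1}(1+w)\,t(w)=\frac{[-1;-p]}{E^2(-p)}
=2\prod_{n=1}^{\infty}\Bigl(\frac{1+(-p)^n}{1-(-p)^n}\Bigr)^2
=\frac{2}{\varphi^2(p)}.
\end{equation}

If $z_0^2=-1$, then $-z_0=1/z_0$, and \eqref{shift} gives $t(z_0)=-z_0$. By
\eqref{res}, both sides of \eqref{first}, multiplied by $1+z^2$, tend to
$-2z_0$ as $z\to z_0$.

If $z_0^2=p$, then $-z_0=-p/z_0$, and \eqref{shift} gives $t(z_0)=1$. By
\eqref{res} and $t(z^2)=t(-p/z^2)$, both sides of \eqref{first}, multiplied by
$1-p/z^2$, tend to $2$ as $z\to z_0$.
\end{proof}

\begin{lemma}\label{L2}
If $x$ and $y$ are nonzero and are not poles of $B$, then
\begin{equation}\label{second}
B(x)-B(y)=xE^2(p^2)\frac{[xy,\,y/x;\,p]}{[-x^2,\,-y^2;\,p^2]}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $y$. Under $x\mapsto px$, both $x[xy,y/x;p]$ and $[-x^2;p^2]$ are
multiplied by $x^{-2}$, by \eqref{shift}. So both sides of \eqref{second} are
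invariant, and their poles are at most simple and lie at $x=\pm ip^k$. When
$x=\pm i$ we have $y/x=-xy$, so that $[xy,y/x;p]=[-y^2;p^2]$. By
\eqref{double}, both sides, multiplied by $1+x^2$, tend to $\pm i$ as
$x\to\pm i$. Their difference therefore has no poles and is constant. It
vanishes at $x=y$.
\end{proof}

\begin{remark}
Comparing poles is a classical method. For its use with Lambert series see
\cite{ASD}, \cite{Chan} and \cite{Liu}. The two lemmas also belong to the
classical theory of elliptic functions. Lemma~\ref{L2} is a case of the
four-variable identity in \cite{MS}, and Lemma~\ref{L1} can be recovered by
keeping a free variable in the computation of \cite{BY}. The simplification
offered here lies in the choice of these two statements, which are quick to
prove directly and yield the theorem by substitution.
\end{remark}

\section{Lambert Series and Products for $\sum_{n,m=-\infty}^{\infty}q^{n^2+5m^2}$}

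\begin{theorem}[Berkovich and Yesilyurt {\cite[Theorem~3.1]{BY}}]\label{main}
We have
\begin{align}
\varphi(q)\varphi(q^5)
&=2\Bigl\{\sumz\frac{q^n}{1+q^{10n}}-\sumz\frac{q^{5n+2}}{1+q^{10n+4}}\Bigr\}
\label{m1}\\
&=2\Bigl\{\sumz\frac{q^{3n}}{1+q^{10n}}+\sumz\frac{q^{5n+1}}{1+q^{10n+2}}\Bigr\}
\label{m2}\\
&=1+\sump\leg{-20}{n}\frac{q^n}{1-q^n}+\sump\leg{n}{5}\frac{q^n}{1+q^{2n}}.
\label{m3}
\end{align}
The two parts of \eqref{m3} are eta-quotients:
\begin{align}
P(q)&:=1+\sump\leg{-20}{n}\frac{q^n}{1-q^n}
=\frac{E(q^2)E(q^4)E(q^5)E(q^{10})}{E(q)E(q^{20})},\label{m4}\\
Q(q)&:=\sump\leg{n}{5}\frac{q^n}{1+q^{2n}}
=q\frac{E(q)E(q^2)E(q^{10})E(q^{20})}{E(q^4)E(q^5)}.\label{m5}
\end{align}
\end{theorem}

\begin{proof}
Take $p=q^5$ and write $u=-q$, so that $-p=u^5$. The numbers $\pm1,\pm2$
exhaust the nonzero residues modulo $5$. Hence, by \eqref{gauss},
\begin{equation*}
t(u)t(u^2)=\frac{[u,u^2;u^5]}{[-u,-u^2;u^5]}
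=\prod_{5\nmid n}\frac{1-u^n}{1+u^n}=\frac{\varphi(q)}{\varphi(q^5)}.
\end{equation*}
Also $t(u^4)=t(u^5/u)=t(u)$. So Lemma~\ref{L1}, at $z=u^2$ and at $z=u$, reads
\begin{equation}\label{both}
\varphi(q)\varphi(q^5)=2A(q)-2B(q^2)=2A(q^3)+2B(q).
\end{equation}
These are \eqref{m1} and \eqref{m2}.

As in \cite{BY}, we get \eqref{m3} by averaging. By \eqref{Apf},
\begin{equation*}
A(q)+A(q^3)=1+\sum_{j\in\{1,3,7,9\}}\,\sum_{m=0}^{\infty}
(-1)^m\frac{q^{10m+j}}{1-q^{10m+j}}=P(q).
\end{equation*}
The function $r(z):=z/(1+z^2)$ satisfies $r(1/z)=r(z)$, and so
\begin{equation}\label{BQ}
B(q)-B(q^2)=\sumz\bigl\{r(q^{|5n+1|})-r(q^{|5n+2|})\bigr\}=Q(q).
\end{equation}
Thus the average of the two expressions in \eqref{both} is $P(q)+Q(q)$, which
proves \eqref{m3}.

For the two products we put
\begin{equation*}
W(q):=\prod_{n=1}^{\infty}\frac{1-q^n}{1+q^{2n}}=\frac{E(q)E(q^2)}{E(q^4)}.
\end{equation*}
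By \eqref{BQ} and Lemma~\ref{L2} with $(p,x,y)=(q^5,q,q^2)$,
\begin{equation*}
Q(q)=qE^2(q^{10})\frac{[q^3,q;q^5]}{[-q^2,-q^4;q^{10}]}
=qE^2(q^{10})\prod_{5\nmid n}\frac{1-q^n}{1+q^{2n}}
=qE^2(q^{10})\frac{W(q)}{W(q^5)}.
\end{equation*}
This is \eqref{m5}.

Finally, take $(p,x,y)=(q,\zeta,\zeta^2)$, where $\zeta=e^{2\pi i/5}$. We have
$r(z)=\sum_{d\geq1}\bigl(\frac{-4}{d}\bigr)z^d$ for $|z|<1$. Therefore, for
$|z|=1$ and $z\neq\pm i$,
\begin{equation*}
B(z)=r(z)+\sump\bigl\{r(zq^n)+r(q^n/z)\bigr\}
=r(z)+\sum_{d=1}^{\infty}\leg{-4}{d}(z^d+z^{-d})\frac{q^d}{1-q^d}.
\end{equation*}
Let $g:=\zeta+\zeta^{-1}-\zeta^2-\zeta^{-2}$, a positive number. Then
$\zeta^d+\zeta^{-d}-\zeta^{2d}-\zeta^{-2d}=\bigl(\frac d5\bigr)g$. Since
$(\zeta+\zeta^{-1})(\zeta^2+\zeta^{-2})=-1$, we also have
$r(\zeta)-r(\zeta^2)=g$. So the left side of \eqref{second} is $gP(q)$. On the
right side we use $\prod_{j=1}^4(1-\zeta^jX)=(1-X^5)/(1-X)$, and find that
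\begin{equation*}
gP(q)=cE^2(q^2)\prod_{n=1}^{\infty}\prod_{j=1}^{4}
\frac{1-\zeta^jq^n}{1+\zeta^jq^{2n}}=cE^2(q^2)\frac{W(q^5)}{W(q)},
\end{equation*}
where $c$ does not depend on $q$. Letting $q\to0$ gives $c=g$, and \eqref{m4}
follows.
\end{proof}

Evaluating a series both at powers of $q$ and at roots of unity is a familiar
device; compare the companion functions of \cite{CC}. In the proof above it
lets one lemma account for both products.

We now recover the representation formula of \cite{BY} in a compact form.

\begin{corollary}
Let $n=2^{\alpha}5^{\beta}m$ be a positive integer, with $\gcd(m,10)=1$. The
number of integer solutions of $x^2+5y^2=n$ is
\begin{equation}\label{count}
a(n)=\Bigl\{1+(-1)^{\alpha}\leg{m}{5}\Bigr\}\sum_{d\mid m}\leg{-20}{d}.
\end{equation}
In particular, the conjectures of Fermat and Euler hold.
\end{corollary}

\begin{proof}
The coefficient of $q^n$ in \eqref{m3} is
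\begin{equation*}
a(n)=\sum_{d\mid n}\leg{-20}{d}+\sum_{d\mid n}\leg{-4}{d}\leg{n/d}{5}.
\end{equation*}
Only the divisors of $m$ contribute to the first sum. A nonzero term of the
second sum has $d=5^{\beta}e$ with $e\mid m$, and its value is
$(-1)^{\alpha}\bigl(\frac m5\bigr)\bigl(\frac{-20}e\bigr)$. This proves
\eqref{count}.

For a prime $m=\ell\neq2,5$, the sum in \eqref{count} is nonzero exactly when
$\ell\equiv1,3,7,9\pmod{20}$. The symbol $\bigl(\frac{\ell}5\bigr)$ is $1$ on
the classes $1,9$ and $-1$ on the classes $3,7$. The cases $\alpha=0$ and
$\alpha=1$ now give Euler's two statements. If $n=m$ is a product of two
primes from the classes $3,7$, then $\bigl(\frac m5\bigr)=1$ and every term of
the sum is $1$. This gives Fermat's statement.
\end{proof}

\section{Outlook}

Lemma~\ref{L1} is not tied to the modulus $5$. With $p=q^3$ and $z=-q$ we have
$t(z)=t(z^2)=\varphi(q)/\varphi(q^3)$, and we obtain a formula for sums of two
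squares:
\begin{equation*}
\varphi^2(q)=2\sumz\frac{q^n}{1+q^{6n}}+2\sumz\frac{q^{3n+1}}{1+q^{6n+2}}.
\end{equation*}
For any odd $N$, Gauss' formula writes $\varphi(q)/\varphi(q^N)$ as a product
of $(N-1)/2$ values of $t$ with $p=q^N$. The case $N=5$ is the last in which
two factors suffice. We have not treated the other forms studied in \cite{BY},
such as $(1,0,6)$ and $(1,0,15)$. It is natural to ask whether their
generating functions are also values of products with equally few poles.

\end{document}
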